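\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\b{\beta}
\def\g{\gamma}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BZ{{\mathbb Z}}
\def\clb{{\mathcal B}}
\def\cle{{\mathcal E}}
\def\clh{{\mathcal H}}
\def\cli{{\mathcal I}}
\def\clk{{\mathcal K}}
\def\clr{{\mathcal R}}
\def\clu{{\mathcal U}}
\def\clv{{\mathcal V}}
\def\one{{\mathbf 1}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}

\title{Dirac systems with measure potentials or sampling spectral functions: direct and inverse problems}
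\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem for matrix Dirac systems in canonical form under the sole assumption that the spectral function is Paley--Wiener sampling. As a consequence, every bounded, positive and invertible block Wiener--Hopf operator admits a triangular factorisation. We then characterise the spectral functions of Dirac systems whose potentials are arbitrary matrix measures. The Fourier transform of the spectral measure must be locally a measure, with a prescribed atom at zero, and the associated truncated convolutions must be invertible in $L^1$. Invertibility in $L^2$ suffices if there is no singular continuous part, and an explicit example shows that it does not suffice in general.
\end{abstract}

MSC(2020): 34A55, 34L40, 47A68, 47B35, 43A10

{\bf Keywords}: Dirac system, measure potential, spectral function, inverse problem, sampling measure, triangular factorisation, Wiener--Pitt phenomenon.

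\section{Introduction}
{\bf 1.} Consider the Dirac system
\begin{equation}\label{1.1}
y'=\I(zj+jV(x))y,\quad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}\quad(0\le x\le\ell)
\end{equation}
with a $p\times p$ potential $v$ and the initial condition $[I_p\ \ {-I_p}]\,y(0)=0$. Since the work of M.G.~Krein \cite{Kr}, its spectral functions $\tau$ have been studied by means of
\begin{equation}\label{1.2}
\kappa(x)=\int_{\BR}\E^{\I tx}d\tau(t),\qquad Sf=(\kappa*f)|_{(0,2\ell)},
\end{equation}
where $\kappa$ is a distribution and $f$ is supported in $[0,2\ell]$. A.~Sakhnovich \cite{Sa} recovered square-integrable potentials from $\tau$ and characterised their spectral functions. His conditions $(i)$ and $(ii)$ mean that $S$ is bounded, positive and invertible in $L^2$, that is, that $\tau$ is $PW_\ell$-sampling. His condition $(iii)$ is the smoothness requirement $\kappa-2I_p\delta_0\in L^2(-2\ell,2\ell)$. For continuous and summable potentials see \cite{AHM,AG,De}. In particular, D.~Puyda \cite{Pu} proved that Krein's map is a homeomorphism between matrix accelerants and potentials in $L^q$, $1\le q<\infty$.

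The results known to us beyond summable kernels concern $p=1$. Measure potentials were studied by J.~Zeng \cite{Ze} and by R.~Bessonov and P.~Gubkin \cite{BG}. Zeng identified these systems with canonical systems of bounded variation and showed that their de Branges spaces are Paley--Wiener spaces. His inverse results assume a summable kernel. Inverse problems for sampling measures were treated in \cite{BR,MP}. Bessonov obtained Muckenhoupt Hamiltonians and triangular factorisations for even sampling measures \cite{Be1} and for densities bounded above and below \cite{Be2}, answering a question of L.A.~Sakhnovich on scalar Wiener--Hopf operators.

{\bf 2.} In this paper $p$ is arbitrary. First, we remove condition $(iii)$ from the inverse problem. By Theorem~\ref{TmInv}, every sampling $\tau$ belongs to an essentially unique Dirac system in canonical form, and the formula for the Hamiltonian used in \cite{Sa} remains valid. Theorem~\ref{TmSemi} describes the systems which appear in this way on the semiaxis, and Corollary~\ref{CyWH} extends the factorisation theorem of \cite{Be2} to matrix symbols.

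Second, we give necessary and sufficient conditions for the potential to be a measure (Theorem~\ref{TmMain}). Atoms and singular continuous parts are both allowed. The classical results suggest that it should be enough for $\tau$ to be sampling and for $\kappa$ to be a measure with $\kappa\{0\}=2I_p$. This is false (Theorem~\ref{TmEx}). The correct condition is the invertibility in $L^1$ of all truncations of $S$. The characterisation in \cite{Sa} is the case $q=2$ of Corollary~\ref{CyLq}.

As in \cite{Sa}, we use the method of operator identities \cite{SaL}. Other borrowed ideas are indicated where they appear.

{\it Notations.} We put $T=2\ell$ and
$$J=\begin{bmatrix}0&I_p\\I_p&0\end{bmatrix},\qquad
\Theta=\frac1{\sqrt2}\begin{bmatrix}I_p&-I_p\\I_p&I_p\end{bmatrix},\qquad\text{so that }\ \Theta j\Theta^*=J.$$
The space $L^r_p(0,T)$ of $\BC^p$-valued functions is abbreviated to $L^r$. Operators act on matrix functions columnwise, and a matrix function is identified with the operator of multiplication of constant vectors by it. We write $\langle F,G\rangle_\tau=\int G^*d\tau\,F$ and $\wh f(z)=\int\E^{-\I zx}f(x)dx$, and $PW_x=\{\wh f:f\in L^2_p(-x,x)\}$. The symbol $|\cdot|$ stands for the Euclidean norm, the corresponding matrix norm, the variation of a measure, or the length of an interval. Subscripts $d$ and $c$ denote the discrete and continuous parts of a measure.

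For an operator $B$ and an interval $\cli$ we put $B_\cli=\one_\cli B\one_\cli$ and $B_x=B_{(0,x)}$. The inverse $B_\cli^{-1}$ is taken on $\cli$ and extended by zero. We say that $B$ is {\it dominated} by a finite measure $\rho$ if $|Bf|\le\rho*|f|$. Such an operator is bounded in every $L^r$, $1\le r\le\infty$. A bounded operator in $L^2$ is called {\it triangular} if it is invertible and maps each $L^2_p(x,T)$ onto itself. The constant $C$ may change from line to line.

\section{Preliminaries}
\subsection{Hamiltonians of Dirac type}
\begin{Dn}
A Hamiltonian $H$ on $(0,T)$ is of Dirac type if $H=\b^*\b$, where $\b=[\b_1\ \ \b_2]$ is a square-integrable $p\times2p$ matrix function and $\b J\b^*=I_p$ almost everywhere.
\end{Dn}
We complete $\b$ to a measurable $\clu=\left[\begin{smallmatrix}\b\\ \g\end{smallmatrix}\right]$ with $\clu J\clu^*=j$. Then $J=\b^*\b-\g^*\g$, and on $(0,\ell)$ we have
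\begin{equation}\label{2.1}
\wh H(x):=2H(2x)-J=\clu(2x)^*\clu(2x)>0,\quad \wh HJ\wh H=J,\quad \pm J\le\wh H.
\end{equation}
Let $W'=\I zJHW$, $W(0,z)=I_{2p}$. Then $\wh W(x,z)=\E^{-\I zx}W(2x,z)$ satisfies $\wh W'=\I zJ\wh H\wh W$. Put
$$P=\b W\begin{bmatrix}0\\I_p\end{bmatrix},\qquad Y=\wh W\begin{bmatrix}0\\I_p\end{bmatrix},\qquad \vp(x,z)=\clu(2x)Y(x,z),$$
$$(Uf)(z)=\int_0^TP(x,\ov z)^*f(x)dx,\qquad (U_Df)(z)=\int_0^\ell\vp(x,\ov z)^*f(x)dx.$$
\begin{Dn}\label{DnSF}
A nondecreasing $p\times p$ matrix function $\tau$ is a spectral function of $H$ if $U_D$ is an isometry from $L^2_{2p}(0,\ell)$ into $L^2_p(d\tau)$. On the semiaxis this is required for every $\ell$.
\end{Dn}
Since $H$ determines $\clu$ up to a unitary left factor, this notion depends only on $H$, and so do the spaces $\clb_x=U_DL^2_{2p}(0,x)$. If $\wh H=I_{2p}$, then $\clb_x=PW_x$. Differentiating the $J$-forms of the solutions, we obtain
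\begin{align}\label{2.2}
\Gamma_x(\zeta,z)&:=\int_0^x\vp(y,\zeta)^*\vp(y,z)dy=\frac{Y(x,\zeta)^*JY(x,z)}{\I(z-\ov\zeta)}\\
\nonumber &=\E^{-\I(z-\ov\zeta)x}\int_0^{2x}P(y,\zeta)^*P(y,z)dy.
\end{align}

\begin{La}\label{LaU}
The maps $U$ and $U_D$ are injective, and $\clb_x=\E^{\I zx}UL^2_p(0,2x)$. A function $\tau$ is spectral if and only if $U:L^2\to L^2_p(d\tau)$ is an isometry. Spectral functions exist.
\end{La}
\begin{proof}
For $f\in L^2_p(0,2x)$, let $y=\left[\begin{smallmatrix}y_1\\y_2\end{smallmatrix}\right]$ solve $y'=\I J\b^*f$, $y_1(0)=y_2(2x)=0$. The operator $f\mapsto\b y$ is compact and, by integration by parts, self-adjoint. If $\b y=0$, then $(y^*Jy)'=0$, so $|\g y|^2=-y^*Jy=0$. Hence $y=0$ and $f=0$. The eigenvectors therefore give an orthonormal basis $P(\cdot,\la_n)g_n$ with real $\la_n$. The same argument, with $\clu(2\,\cdot)$ in place of $\b$, shows that the functions $\vp(\cdot,z)g$ are complete in $L^2_{2p}(0,x)$. Thus $U$ and $U_D$ are injective.

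By \eqref{2.2}, the map $P(\cdot,z)g\mapsto\E^{\I zx}\vp(\cdot,z)g$ extends to a unitary operator $O$, and $U_DOf=\E^{\I zx}Uf$. Finally, for $x=\ell$ the measure $\sum g_ng_n^*\delta_{\la_n}$ is spectral.
\end{proof}

\subsection{Measure potentials}
Let $v$ be a finite complex $p\times p$ measure on $(0,\ell)$. Then $X=\I jV$ is a Hermitian measure. Following \cite{BG,Ze}, we let an atom act by its exponential. That is, the fundamental solution of \eqref{1.1} is defined by
\begin{gather}\label{2.3}
u(x,z)=I_{2p}+\I zj\int_0^xu(y,z)dy+\int_{(0,x]}\Omega^0(dy)\,u(y-,z),\\
\nonumber \Omega^0=X_c+\sum_y\big(\E^{X\{y\}}-I_{2p}\big)\delta_y.
\end{gather}
Since $Xj=-jX$, the matrix $u(x,0)$ is $j$-unitary. So $\clu(x)=u(x/2,0)\Theta^*$ generates a Hamiltonian of Dirac type, and its spectral functions are by definition those of \eqref{1.1}. The product rule gives $u(x,z)=\clu(2x)\wh W(x,z)\Theta$. Hence $\vp=2^{-1/2}u\left[\begin{smallmatrix}I_p\\I_p\end{smallmatrix}\right]$, and for summable $v$ Definition~\ref{DnSF} is the definition used in \cite{Sa}.

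By Proposition~\ref{PnA}, measure potentials correspond bijectively to the Hamiltonians of Dirac type which have bounded variation and satisfy $\wh H(0+)=I_{2p}$.

\subsection{Operator identity}
A nondecreasing $\tau$ is {\it $PW_\ell$-sampling} if there are $m_1,m_2>0$ such that
\begin{equation}\label{2.4}
m_1\|f\|_2^2\le\|\wh f\|_\tau^2\le m_2\|f\|_2^2\qquad(f\in L^2).
\end{equation}
Then $\tau(t+1)-\tau(t)$ is bounded, and the operator defined by $\langle Sf,f\rangle=\|\wh f\|_\tau^2$ is the one in \eqref{1.2}. Put $A=\I\int_0^x\cdot\,dy$ and $\Phi_2(x)\equiv I_p$.

If $f$ has mean zero, then $\wh{A^*f}(t)=\wh f(t)/t$. Hence the form of the self-adjoint operator $\Xi=-\I(AS-SA^*)$ vanishes on functions of mean zero. It follows that
\begin{equation}\label{2.5}
AS-SA^*=\I\Pi J\Pi^*,\qquad\Pi=[\Phi_1\ \ \Phi_2],
\end{equation}
for instance with $\Phi_1=T^{-1}\big(I-(2T)^{-1}\Phi_2\Phi_2^*\big)\Xi\Phi_2$. The identity determines $\Phi_1$ up to a constant summand $\I\nu$, $\nu=\nu^*$. If $\kappa$ is a finite measure on $(-T,T)$, then $\Xi$ has the kernel $\kappa((-y,x))$, and one may take
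\begin{equation}\label{2.6}
\Phi_1(x)=\tfrac12\kappa\{0\}+\kappa((0,x]).
\end{equation}
For a Hamiltonian of Dirac type, put $K=\I\b(x)J\int_0^x\b(y)^*\cdot\,dy$. Then
\begin{equation}\label{2.7}
\b W(\cdot,z)=(I-zK)^{-1}\b,\qquad (I-zA)^{-1}\Phi_2=\E^{\I zx}I_p.
\end{equation}

\begin{La}\label{LaE}
Let $H$ be of Dirac type, and let a triangular operator $E$ satisfy
\begin{equation}\label{2.8}
P(\cdot,z)=E\big(\E^{\I zx}I_p\big)\qquad(z\in\BC).
\end{equation}
Then $\tau$ is a spectral function of $H$ if and only if it is $PW_\ell$-sampling and $S^{-1}=E^*E$. In this case $KE=EA$, the function $\Pi=E^{-1}\b$ satisfies \eqref{2.5}, $S_x^{-1}=E_x^*E_x$, and $\Pi^*S_x^{-1}\Pi=\int_0^xH(y)dy$.
\end{La}
\begin{proof}
The first claim follows from $Uf=\wh{E^*f}$ and Lemma~\ref{LaU}. By \eqref{2.7} and \eqref{2.8}, $K^n\b_2=EA^n\Phi_2$ for $n\ge0$. As polynomials are dense, $KE=EA$. Now $K-K^*=\I\b J\b^*$ turns into \eqref{2.5}. The last two formulas follow from the triangularity of $E$.
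\end{proof}

\section{Inverse problem for sampling spectral functions}
{\bf 1.} No smoothness is assumed in this section.

\begin{Tm}\label{TmInv}
Let $\tau$ be $PW_\ell$-sampling and let $\Pi$ satisfy \eqref{2.5}. Then $M(x)=\Pi^*S_x^{-1}\Pi$ is absolutely continuous, $H=M'$ is a Hamiltonian of Dirac type, and $\tau$ is its spectral function. There is a triangular operator $E$ such that $S^{-1}=E^*E$ and \eqref{2.8} holds. Moreover, $\wh H$ is a matrix Muckenhoupt weight:
\begin{equation}\label{3.1}
\int_\cli\wh H^{-1}dx\le C|\cli|^2\Big(\int_\cli\wh H\,dx\Big)^{-1}\quad\text{for all intervals }\cli\subset(0,\ell).
\end{equation}
Every Hamiltonian of Dirac type with the spectral function $\tau$ is obtained in this way. Thus it is unique up to the choice of the constant $\nu$ in $\Phi_1$.
\end{Tm}

\begin{proof}[Proof of existence]
Step 1. We start with a triangular model of $A$ (compare \cite{GK}). Let $\clh$ be $L^2$ with the scalar product $\langle S^{-1}f,g\rangle$, and let $\star$ denote adjoints with respect to it. Then \eqref{2.5} reads $A-A^\star=\I\Pi J\Pi^\star$. The operator $Q_x=SS_x^{-1}$ is the orthogonal projection in $\clh$ with kernel $L^2_p(x,T)$. So $M(x)=\Pi^\star Q_x\Pi$ is continuous and nondecreasing.

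Partition $(0,T)$ into consecutive intervals $\cli_n$, and let $\Delta_n$ be the increments of $Q_x$. The subspaces $L^2_p(x,T)$ are invariant under $A$. Hence $\Delta_nA\Delta_k=0$ for $n<k$, and $\|\Delta_nA\Delta_n\|\le C\|A_{\cli_n}\|\le C|\cli_n|$. Therefore, as the mesh tends to zero,
\begin{equation}\label{3.2}
A=\lim\ \I\sum_{n>k}\Delta_n\Pi J\Pi^\star\Delta_k .
\end{equation}
The map $\sum\one_{\cli_n}g_n\mapsto\sum\Delta_n\Pi g_n$ extends to an isometry of $L^2_{2p}(dM)$ into $\clh$. By \eqref{3.2}, its range contains the dense range of $A$. So it is unitary, and its inverse $\cle$ satisfies
$$\cle Q_x=\one_{(0,x)}\cle,\qquad\cle\Pi=I_{2p},\qquad \cle A\cle^{-1}=\clk:=\I J\int_0^xdM(y)\,\cdot\ .$$
Compression to an interval gives $\clk_\cli=\cle_\cli A_\cli\cle_\cli^{-1}$, where the norms of $\cle_\cli^{\pm1}$ are bounded uniformly in $\cli$.

Step 2. Write $dM=H\,dx+dM_s$, where $M_s$ is singular. We show that $H$ is of Dirac type. For almost every $x_0$, with $H_0=H(x_0)$ and $\cli=(x_0,x_0+h)$, we have
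$$\int_\cli|H-H_0|dx+\tr M_s(\cli)=o(h).$$
Let $d\mu=dx+\tr dM_s$ and $b=(dM/d\mu)^{1/2}$. Up to a zero direct summand, $\clk_\cli$ is unitarily equivalent to the operator in $L^2_{2p}(\cli,\mu)$ with the kernel $\I b(x)Jb(y)\one_{y<x}$. Let $b_0=0$ on a Lebesgue null set carrying $M_s$, and $b_0=H_0^{1/2}$ elsewhere. Since $|H^{1/2}-H_0^{1/2}|^2\le|H-H_0|$, we have $\int_\cli|b-b_0|^2d\mu=o(h)$. So replacing $b$ by $b_0$ changes the operator by $o(h)$ in norm.

Thus, up to unitary equivalence and zero summands, $(\I h)^{-1}\clk_\cli$ tends in norm to $B\otimes\clv$, where $B=H_0^{1/2}JH_0^{1/2}$ and $\clv=\int_0^x\cdot\,dy$ acts in $L^2_1(0,1)$. On the other hand, $(\I h)^{-1}A_\cli$ is unitarily equivalent to $I_p\otimes\clv$. Let $\alpha_i$ be the eigenvalues of $B$, and put $\clr(\la)=(I-\la\clv)^{-1}-I$. The uniform similarity of Step~1 gives the following inequalities for singular values, with $C$ independent of $n$ and of $\la\in\BR$:
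\begin{equation}\label{3.3}
C^{-1}s_n\big(I_p\otimes\clr(\la)\big)\le s_n\Big(\bigoplus_{i=1}^{2p}\clr(\la\alpha_i)\Big)\le Cs_n\big(I_p\otimes\clr(\la)\big).
\end{equation}
The kernel of $\clr(\la)$ is $\la\E^{\la(x-y)}\one_{y<x}$. For $\la\le0$ we have $\|\clr(\la)\|\le1$. For $\la>0$, the operator $\clr(\la)$ is within distance $1$ of the rank one operator with the kernel $\la\E^{\la(x-y)}$, whose norm is $\sinh\la$. Letting $\la\to-\infty$ in \eqref{3.3}, we get $\alpha_i\ge0$. Letting $\la\to+\infty$, we see that exactly $p$ of the $\alpha_i$ are positive and that they equal $1$. So $B$ is an orthogonal projection of rank $p$.

Diagonalising $B$, we write $H_0=\b^*\b+\wt\b^*\wt\b$ with $p\times2p$ matrices such that $\b J\b^*=I_p$ and $\wt\b J\b^*=\wt\b J\wt\b^*=0$. The $J$-orthogonal complement of the range of $\b^*$ is negative definite, so $\wt\b=0$. The block $\b_2$ is invertible because $\b J\b^*=I_p$, and $\b=H_{22}^{-1/2}[H_{21}\ \ H_{22}]$ is a measurable choice. It is square-integrable since $H$ is summable.

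Step 3. We show that $M_s=0$. The operator $\clk_\cli-\clk_\cli^*=\I J\int_\cli dM\,\cdot\,$ has norm at most $C|\cli|$. Applying it to constants, we see that the spectral radius of $JM(\cli)$ is at most $C|\cli|$. Put $G=2H-J$, so that $G>0$ and $JGJ=G^{-1}$, and put
$$N=2M(\cli)-|\cli|J=\int_\cli G\,dx+2M_s(\cli)>0.$$
The Hermitian matrix $N^{1/2}JN^{1/2}$ is similar to $JN$, so its norm is at most $C|\cli|$. Squaring it gives the last inequality in the chain
$$|\cli|^2\Big(\int_\cli G\,dx\Big)^{-1}\le\int_\cli G^{-1}dx\le JNJ\le C|\cli|^2N^{-1},$$
and the first one is Jensen's inequality. Hence $N\le C\int_\cli G\,dx$ for all $\cli$, and $M_s=0$. The same chain now gives \eqref{3.1}.

Step 4. Multiplication by $\b$ maps $L^2_{2p}(H\,dx)$ unitarily onto $L^2$. So $E=\b\cle$ is triangular, $E^*E=S^{-1}$, $E\Pi=\b$ and $EA=KE$. By \eqref{2.7} we have \eqref{2.8}, and $\tau$ is spectral by Lemma~\ref{LaE}.
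\end{proof}

{\bf 2.} For uniqueness we adapt the type estimate and the ordering argument of de Branges \cite{dB}; see also \cite{AD} for the matrix theory. Put $(R_zF)(t)=(F(t)-F(z))/(t-z)$, and give $\clb_x$ the norm $\|U_Df\|=\|f\|_2$.

\begin{La}\label{LaGr}
Let $H$ be of Dirac type and $F\in\clb_x$. Then $z\mapsto R_zF$ is an entire $\clb_x$-valued function of exponential type, and $|F(z)|\le\E^{x|\im z|+o(|z|)}$. For each nonreal ray from the origin there is a $p\times p$ matrix function $\Psi$ with columns in $\clb_x$ such that $|\Psi(z)^{-1}|\le\E^{-x|\im z|+o(|z|)}$ on this ray.
\end{La}
\begin{proof}
We have $\vp(\cdot,z)=(I-z\wh K)^{-1}\vp(\cdot,0)$, where $\wh K$ acts in $L^2_{2p}(0,x)$ and has the kernel $\I\clu(2s)J\clu(2y)^*\one_{y<s}$. Hence $R_zU_Df=U_D\wh K^*(I-z\wh K^*)^{-1}f$. The first claim follows from $\|\wh K^{n+1}\|\le C^{n+1}/n!$.

Fix $\ve>0$. There is a step function $G>0$ with $GJG=J$ and $\int_0^x|G^{-1/2}\wh HG^{-1/2}-I|dy<\ve$. Indeed, by Vitali's theorem we may freeze $\wh H$ on finitely many small disjoint intervals around Lebesgue points, which cover all but a set of small measure, and put $G=I$ elsewhere. On each step, $G^{1/2}JG^{1/2}$ is Hermitian and unitary. So $w=G^{1/2}Yg$ satisfies
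$$|w|'\le\big(|\im z|+|z|\,|G^{-1/2}\wh HG^{-1/2}-I|\big)|w|.$$
Thus $|Y(y,z)|\le C_\ve\E^{x|\im z|+\ve|z|}$ for $y\le x$, which gives the bound for $F$.

Let $z$ lie on the ray, let $\zeta=\ov z$, and let $\zeta_0=\pm\I$ lie in the same half-plane as $\zeta$. Put $\Psi(z)=\Gamma_x(\ov z,\zeta_0)$ and
$$\theta(y,\zeta)=2|\im\zeta|\,\Gamma_y(\zeta,\zeta)=\mp Y(y,\zeta)^*JY(y,\zeta).$$
By \eqref{2.1}, $\theta'\ge2|\im\zeta|\theta$. Also $|\wh W(y,\zeta)^{-1}|\le\exp(|\zeta|\int_0^y|\wh H|)$. Using the latter on $(0,\ve)$ and the former on $(\ve,x)$, we obtain, with some $c_\ve>0$,
$$\theta(x,\zeta)\ge c_\ve|\im\zeta|\exp\Big(2(x-\ve)|\im\zeta|-2|\zeta|\int_0^\ve|\wh H|dy\Big)I_p.$$
If $2p\times p$ matrices satisfy $Y_1^*JY_1=Y_2^*JY_2=I_p$ and $D=Y_1^*JY_2$, then $Y_2-Y_1D$ is $J$-orthogonal to $Y_1$. It is therefore $J$-nonpositive, which means $D^*D\ge I_p$. The same holds for $-J$. So \eqref{2.2} gives $|\Psi(z)^{-1}|\le C|z-\zeta_0|\,|\theta(x,\zeta)^{-1/2}|$, and the last claim follows since $\ve$ is arbitrary.
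\end{proof}

\begin{La}\label{LaOrd}
Let $\clb_x$ and $\wt\clb_y$, where $x<y$, correspond to two Hamiltonians of Dirac type. Assume that $\clb_x$ is boundedly embedded in $L^2_p(d\tau)$ and that $\|\cdot\|_\tau$ is an equivalent norm on $\wt\clb_y$. Then $\clb_x\subset\wt\clb_y$.
\end{La}
\begin{proof}
Fix $w\in\BC$ and $g\in\BC^p$. Choose $G\in\wt\clb_y$ such that the functional $\Lambda(F)=g^*F(w)-\langle F,G\rangle_\tau$ vanishes on $\wt\clb_y$. For $F\in\clb_x$, the function $h(z)=\Lambda(R_zF)$ is entire and of exponential type. On a nonreal ray, take $\Psi$ from Lemma~\ref{LaGr} for $\wt\clb_y$. Then $c(z)=\Psi(z)^{-1}F(z)\to0$. Since $\Lambda$ vanishes on the columns of $R_z\Psi$, dominated convergence gives
$$-zh(z)=\Lambda\Big(\frac{z}{z-t}\big(F(t)-\Psi(t)c(z)\big)\Big)\to\Lambda(F).$$
Thus $h\to0$ on the rays $\arg z=\pm\pi/4,\pm3\pi/4$. By the Phragm\'en--Lindel\"of principle $h\equiv0$, and so $\Lambda(F)=0$. Let $\wt F$ be the orthogonal projection of $F$ onto $\wt\clb_y$ in $L^2_p(d\tau)$. Then $g^*F(w)=\langle\wt F,G\rangle_\tau=g^*\wt F(w)$. Hence $F=\wt F$.
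\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{TmInv}]
Let $H$ be of Dirac type, with a sampling spectral function $\tau$. By Lemma~\ref{LaOrd}, $\clb_x\subset PW_y$ and $PW_x\subset\clb_y$ for $x<y\le\ell$. Both chains are continuous and $\|\cdot\|_\tau$ is an equivalent norm on each space. Letting $x\uparrow y$, we get $\clb_y=PW_y$. By Lemma~\ref{LaU}, the relation $Uf=\wh{E^*f}$ now defines a bounded invertible operator $E^*$ which maps each $L^2_p(0,x)$ onto itself. So $E$ is triangular and satisfies \eqref{2.8}, and Lemma~\ref{LaE} applies.
\end{proof}

{\bf 3.} On the semiaxis, the resulting class of systems can be described by the norms of the generalised eigenfunctions.

\begin{Tm}\label{TmSemi}
A nondecreasing $\tau$ is $PW_\ell$-sampling for all $\ell$ if and only if it is a spectral function of a Hamiltonian of Dirac type on $(0,\infty)$ such that, for every $x>0$, the matrix $\int_0^x\vp(y,t)^*\vp(y,t)dy$ and its inverse are bounded in $t\in\BR$.
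\end{Tm}
\begin{proof}
Let $\tau$ be sampling for all $\ell$. The identity \eqref{2.5} restricts to smaller intervals, so $\Phi_1$ can be chosen independently of $\ell$. Theorem~\ref{TmInv} gives $H$ on $(0,\infty)$, and the bounds follow from \eqref{2.2} and \eqref{2.8}.

Conversely, assume the bounds. The functions $F_t(z)=\Gamma_x(\ov z,t)$, $t\in\BR$, have type at most $x$ and are uniformly bounded on $\BR$. By Bernstein's inequality, there is $\delta>0$ such that $F_t(s)^{-1}$ is uniformly bounded for $|s-t|\le\delta$. Since $\int F_t^*d\tau\,F_t=\Gamma_x(t,t)$, the function $\tau(t+\delta)-\tau(t)$ is bounded. By the Plancherel--P\'olya inequality, every $PW_x$ is boundedly embedded in $L^2_p(d\tau)$. Lemma~\ref{LaOrd} gives $PW_{\ell+1}\subset\clb_{\ell+2}$. Hence $|F(s)|^2\le C\|F\|_\tau^2$ for $F\in PW_{\ell+1}$ and $s\in\BR$. Apply this to $F(t)\sin(t-s)/(t-s)$ with $F\in PW_\ell$ and integrate in $s$. We obtain $\|F\|_2^2\le\pi C\|F\|^2_\tau$.
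\end{proof}

\begin{Cy}\label{CyWH}
Let $S$ be a Wiener--Hopf operator in $L^2_p(0,\infty)$ whose matrix symbol $w>0$ is bounded together with $w^{-1}$. Then $S=B^*B$, where $B$ is bounded, invertible and maps each $L^2_p(0,x)$ onto itself.
\end{Cy}
\begin{proof}
Take $d\tau=w\,dt/2\pi$ and fix $\b$ on $(0,\infty)$. By \eqref{2.8}, the operators $E$ for different $T$ are truncations of one another. They and their inverses are uniformly bounded, because $E^*E=S_T^{-1}$. So they define a triangular $E$ on the semiaxis, and we take $B=(E^{-1})^*$.
\end{proof}

\section{Spectral functions of systems with measure potentials}
{\bf 1.} Consider the following conditions on a $p\times p$ matrix function $\tau$.

\noindent{\bf Properties $(a)$, $(b)$:}

$(a)$ The function $\tau$ is nondecreasing, $\int(1+t^2)^{-1}d\tau(t)<\infty$, and the restriction of $\kappa$ to $(-T,T)$ is a finite measure with $\kappa\{0\}=2I_p$.

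$(b)$ For every $x\in(0,T]$, the operator $S_xf=(\kappa*f)|_{(0,x)}$ is invertible in $L^1_p(0,x)$.

From now on $\kappa$ means this restriction. We denote by $k$ the restriction of $\kappa$ to $(0,T)$, and by $\wt v$ the image of $v$ under $x\mapsto2x$.

\begin{Tm}\label{TmMain}
A function $\tau$ is a spectral function of a Dirac system whose potential $v$ is a finite measure on $(0,\ell)$ if and only if it has the properties $(a)$ and $(b)$. The potential is unique. It is recovered by \eqref{2.6}, the formula $H=(\Pi^*S_x^{-1}\Pi)'$, and Proposition~\ref{PnA}.

Moreover, there is a finite positive measure $\varrho$ on $[0,T]$ such that
\begin{equation}\label{4.1}
|k|\le\varrho*|\wt v|\quad\text{and}\quad|\wt v|\le\varrho*|k|\quad\text{on }(0,T).
\end{equation}
The potential has a density in $L^q$ $(1\le q\le\infty)$, is continuous, or is discrete if and only if $k$ has the same property.
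\end{Tm}

By uniqueness, the spectral functions of locally finite measure potentials on the semiaxis are characterised by $(a)$ and $(b)$ for all $T$.

\begin{Rk}\label{RkG}
If $\la$ is a finite positive measure on $(0,T]$, then $\int\E^{-rs}\la(ds)<1$ for large $r$. So $\sum_{n\ge0}\la^{*n}$ is finite on $[0,T]$. For finite positive measures on $[0,x]\subset[0,T]$, the inequality $\mu\le\mu_0+\la*\mu$ therefore implies $\mu\le\sum_{n\ge0}\la^{*n}*\mu_0$.
\end{Rk}

{\bf 2.} We first prove everything except the sufficiency of $(a)$ and $(b)$.

\begin{proof}[Proof of the direct part of Theorem~\ref{TmMain}]
Step 1. We use the iteration series for the solution, as is done for $p=1$ in \cite{Ze}. Let $\Omega$ be the image of $\Omega^0$ under $x\mapsto2x$, with $p\times p$ blocks indexed by the signs $+,-$. The diagonal blocks are discrete and nonnegative, and $|\wt v|\le|\Omega_{+-}|\le C|\wt v|$. Put $j_\pm=(I\pm j)/2$ and $Z(x,z)=\E^{\I zx/2}u(x/2,z)=\clu(x)W(x,z)\Theta$. By \eqref{2.3},
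$$Z(x,z)=\sum_{n\ge0}\ \int_{0<y_1<\dots<y_n\le x}\E^{\I z(x-y_n)j_+}\Omega(dy_n)\,\E^{\I z(y_n-y_{n-1})j_+}\cdots\Omega(dy_1)\,\E^{\I zy_1j_+}.$$
Substitute $\E^{\I zyj_+}=\E^{\I zy}j_++j_-$. Each resulting term assigns a sign to each of the intervals $(0,y_1),\dots,(y_n,x)$. It contains the factor $\E^{\I z(x-s)}$, where $s$ is the total length of the intervals with the sign $-$. In the upper block row the last sign is $+$. There $s=\sum\epsilon_iy_i$, where $\epsilon_i=\pm1$ if the sign changes at $y_i$ and $\epsilon_i=0$ otherwise. Hence
$$Z_{+\pm}(x,z)=\int_{[0,x]}\E^{\I z(x-s)}a_x^\pm(ds),\qquad|a_x^+|+|a_x^-|\le\rho .$$
Here $\rho$ is the sum, over $n\ge0$ and $\epsilon\in\{0,\pm1\}^n$, of the images of $|\Omega|^{\otimes n}$ on $\{y_1<\dots<y_n\}$ under $y\mapsto\sum\epsilon_iy_i$. It does not depend on $x$, and its mass is at most $\exp(3|\Omega|(0,T))$. Let $\rho_0$ be its restriction to $(0,T]$.

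Let $d_\pm(\cli)$ be the ordered product of the matrices $I_p+\Omega_{\pm\pm}\{y\}\ge I_p$ over $y\in\cli$. These products are uniformly bounded and their inverses are contractions. Put $a_x=a_x^++a_x^-$. Since $s=0$ only if all signs are $+$, we have $a_x\{0\}=d_+((0,x])$. Define
$$(Ef)(x)=\frac1{\sqrt2}\int_{[0,x]}a_x(ds)f(x-s).$$
Then $\sqrt2E=d_+((0,x])(I+N)$, where $N$ is dominated by $\rho_0$. By Remark~\ref{RkG}, both $E$ and $E^{-1}$ are dominated by finite measures on $[0,T]$, so $E$ is triangular. It satisfies \eqref{2.8}, because
\begin{equation}\label{4.2}
\sqrt2\,\b W=[Z_{++}-Z_{+-}\quad Z_{++}+Z_{+-}].
\end{equation}

Step 2. Let $\tau$ be a spectral function. By Lemma~\ref{LaE}, it is sampling and $S_x^{-1}=E_x^*E_x$. So the operators $S_x^{\pm1}$ are bounded in $L^1$. Applying $S$ to a smooth approximate identity at $y\in(0,T)$, we see that $\kappa$ is a measure on $(-y,T-y)$, with a bound independent of $y$. So $\kappa$ is a finite measure on $(-T,T)$.

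By Lemma~\ref{LaE} and \eqref{2.6}, $E^{-1}\b_1=\frac12\kappa\{0\}+k((0,x])+\I\nu$ with $\nu=\nu^*$. As $x\to0$, we have $\sqrt2\b_1(x)\to I_p$, and the norm of $\sqrt2E_x-I$ in $L^\infty_p(0,x)$ tends to zero. Hence $\frac12\kappa\{0\}+\I\nu=I_p$. Since $\kappa\{0\}$ is Hermitian, $\kappa\{0\}=2I_p$ and $\nu=0$. This proves $(a)$, $(b)$ and the recovery formulas. In particular, $k$ determines $v$.

Step 3. Multiply $\b W=E(I-zA)^{-1}\Pi$ on the right by $\left[\begin{smallmatrix}I_p\\-I_p\end{smallmatrix}\right]$. Use \eqref{4.2} and the equality $(I-zA)^{-1}(\Phi_1-I_p)=\int_{(0,x]}\E^{\I z(x-s)}k(ds)$. For almost every $x$ we obtain
\begin{equation}\label{4.3}
a_x*k=-2a_x^-\quad\text{on }[0,x].
\end{equation}
Splitting the terms of $a_x^-$ at the first change of sign, we also have, on $(0,x]$,
$$a_x^-(ds)=d_+((s,x])\,\Omega_{+-}(ds)\,d_-((0,s))+r(ds),\qquad|r|\le C\rho_0*|\wt v|,$$
where $r$ collects the terms with further changes of sign. Thus, on $(0,x]$,
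$$|k|\le2|a_x^-|+\rho_0*|k|,\qquad|a_x^-|\le C\rho*|\wt v|,$$
$$|\wt v|\le|a_x^-|+C\rho_0*|\wt v|,\qquad|a_x^-|\le\rho*|k|.$$
The constants do not depend on $x$, so Remark~\ref{RkG} gives \eqref{4.1}. The statements on $L^q$ and on continuous measures follow.

Finally, $\Omega_c$ is off-diagonal. If a variable $y_i$ is integrated against $\Omega_c$, then $\epsilon_i\ne0$, and the term contributes a continuous measure to $a_x^\pm$. So the discrete parts of $a_x^\pm$ are the measures $a_x^\pm$ of the potential $v_d$. Equation \eqref{4.3} determines $k$ on $(0,x]$, by Remark~\ref{RkG}. Taking discrete parts in it, we see that $k_d$ corresponds to $v_d$. Hence $v=v_d$ if and only if $k=k_d$.
\end{proof}

{\bf 3.} Sufficiency requires two lemmas. Write $S=D+L$, where $D$ and $L$ are the convolutions with $\kappa_d$ and $\kappa_c$ on $(0,T)$. The first lemma is a version of the Bochner--Phillips theorem \cite{BP} which is uniform in $x$.

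\begin{La}\label{LaD}
Let $\tau$ satisfy $(a)$ and \eqref{2.4}. Then the operators $D_x$ are invertible in all $L^r_p(0,x)$, and all $D_x^{-1}$ are dominated by one finite measure.
\end{La}
\begin{proof}
Apply \eqref{2.4} to finite sums $\delta^{-1/2}\sum g_i\one_{(s_i,s_i+\delta)}$ and let $\delta\to0$. We find that the matrix $(\kappa\{s-s'\})$, where $s,s'\in(0,x)$, defines an operator between $m_1I$ and $m_2I$ in $\ell^2((0,x);\BC^p)$. So the matrix $N$ with the entries $n_{s-s'}$, where $n_h=\delta_0\{h\}I_p-\kappa\{h\}/m_2$, has norm at most $\alpha=1-m_1/m_2<1$.

Choose a finite set $F$ such that $\eta=\sum_{h\notin F}|n_h|$ satisfies $\alpha+2\eta<1$. Write $N=B+\sum_{h\notin F}N^{(h)}$, where $N^{(h)}$ is the diagonal $s-s'=h$ of $N$. Then $\|B\|\le\alpha+\eta$. Expand $N^m$ into words. A word which contains $N^{(h_1)},\dots,N^{(h_i)}$ and $m-i$ factors $B$ is supported on at most $(m+1)^{\#F}$ diagonals, which do not depend on $x$. Its entries are bounded by $(\alpha+\eta)^{m-i}|n_{h_1}|\cdots|n_{h_i}|$. Hence $|N^m(s,s-h)|\le\la_m\{h\}$, where $\la_m$ does not depend on $x$ and has mass at most $(m+1)^{\#F}(\alpha+2\eta)^m$.

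The operator $(I-D_x/m_2)^m$ maps $f$ to $\sum_hN^m(s,s-h)f(s-h)$, so it is dominated by $\la_m$. It remains to sum the Neumann series.
\end{proof}

Assume now $(a)$ and $(b)$. Then $S$ is invertible in $L^1$, by duality in $L^\infty$, and by interpolation in $L^2$. The equality $\langle Sf,f\rangle=\|\wh f\|_\tau^2$ extends from test functions to $L^2$. Hence $\tau$ is sampling. The next lemma plays the role of Baxter's inequality \cite{Ba} for Toeplitz matrices.

\begin{La}\label{LaVar}
Let $(a)$ and $(b)$ hold. There is $C$ such that, for all $0=x_0<\dots<x_m\le T$ and $f\in L^\infty$,
\begin{equation}\label{4.4}
\sum_{n=1}^m\big|(S_{x_n}^{-1}f)(s)-(S_{x_{n-1}}^{-1}f)(s)\big|\le C\|f\|_\infty\quad\text{for almost all }s\quad(S_0^{-1}:=0).
\end{equation}
\end{La}
\begin{proof}
All operator norms in this proof are taken in $L^1$.

Step 1. Since $\kappa_c$ is continuous, $\omega(\ve)=\sup_{|\cli|\le\ve}|\kappa_c|(\cli)$ tends to zero with $\ve$. If $B$ is dominated by $\la$, then $\|\one_\cli BL\|\le\la(\BR)\,\omega(|\cli|)$. By Lemma~\ref{LaD}, all $DD_x^{-1}$ are dominated by one finite measure $\la$. For $x<y$ we have
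$$D_y^{-1}-D_x^{-1}=D_y^{-1}\one_{(x,y)}(I-DD_x^{-1}).$$
So $x\mapsto I+D_x^{-1}L$ is norm continuous on $[0,T]$. With respect to $L^1_p(0,x)\oplus L^1_p(x,T)$, this operator is block triangular with the diagonal blocks $D_x^{-1}S_x$ and $I$. By $(b)$ it is invertible, and by compactness of $[0,T]$ the inverses are uniformly bounded. Since $S_x^{-1}=(I+D_x^{-1}L)^{-1}D_x^{-1}$, we get $\sup_x\|S_x^{-1}\|<\infty$.

Step 2. From $S_y^{-1}=D_y^{-1}-D_y^{-1}LS_y^{-1}$ we obtain
$$SS_y^{-1}=DD_y^{-1}+(I-DD_y^{-1})LS_y^{-1}.$$
Hence we can fix $\ve>0$ such that, for all $y$,
\begin{equation}\label{4.5}
\|\one_{(y,y+\ve)}SS_y^{-1}\one_{(y-\ve,y)}\|\le\la((0,2\ve))+C\omega(\ve)\le\tfrac12 .
\end{equation}

Step 3. Let $g\in L^1$ and $r_x=g-SS_x^{-1}g$, so that $r_x=0$ on $(0,x)$. Let $a\le x<y\le b$ with $b-a\le\ve$, and put $e=\one_{(x,y)}r_x$. Then
$$(S_y^{-1}-S_x^{-1})g=S_y^{-1}e,\qquad r_y=r_x-SS_y^{-1}e.$$
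By \eqref{4.5},
$$\int_y^b|r_y|ds\le\int_y^b|r_x|ds+\tfrac12\|e\|_1=\int_x^b|r_x|ds-\tfrac12\|e\|_1 .$$
Over any partition of $[a,b]$, the norms $\|e\|_1$ therefore sum to at most $2\|r_a\|_1\le C\|g\|_1$. Cover $[0,T]$ by finitely many such intervals. For $B^{(n)}=S_{x_n}^{-1}-S_{x_{n-1}}^{-1}$ we get $\sum_n\|B^{(n)}g\|_1\le C\|g\|_1$.

The operators $B^{(n)}$ are symmetric. By duality, $\|\sum_n\pm B^{(n)}f\|_\infty\le C\|f\|_\infty$ for each of the finitely many choices of signs. Choosing the signs separately for each point and each real coordinate, we obtain \eqref{4.4}.
\end{proof}

{\bf 4.} We can now complete the proof.

\begin{proof}[Proof of sufficiency in Theorem~\ref{TmMain}]
Define $\Phi_1$ by \eqref{2.6}. By Theorem~\ref{TmInv}, $\tau$ is a spectral function of the Hamiltonian $H=M'$ of Dirac type. We show that $H$ has bounded variation.

Fix $h\in(0,T)$, and put $\chi=[\one_{(0,h)}I_p\ \ 0]$ and $\wt\Pi=\Pi-S\chi$. The function $\wt\Pi$ is bounded uniformly in $h$, and $\wt\Pi(s)=\Pi(s-h)$ for almost all $s>h$ by \eqref{2.6}. Let $y\in[h,T]$. Translation invariance and the equality $S_y^{-1}S\chi=\chi$ give
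$$\wt\Pi^*S_{(h,y)}^{-1}\wt\Pi=M(y-h),\qquad\wt\Pi^*S_y^{-1}\wt\Pi=M(y)+c_h,$$
where $c_h$ does not depend on $y$. We also have
$$S_y^{-1}-S_{(h,y)}^{-1}=S_y^{-1}\one_{(0,h)}\big(I-SS_{(h,y)}^{-1}\big).$$
Therefore
\begin{equation}\label{4.6}
M(y)-M(y-h)+c_h=\int_0^h\big(S_y^{-1}\wt\Pi\big)(s)^*\big(\wt\Pi-SS_{(h,y)}^{-1}\wt\Pi\big)(s)\,ds.
\end{equation}
Fix a partition of $[h,T]$. For almost every $s$, both factors in the integral, and their variations in $y$ over the partition, are bounded by a constant independent of $h$ and of the partition. For the first factor this is \eqref{4.4}. For the second we use \eqref{4.4} translated by $h$, and the domination of $S$ by $|\kappa|$. So the variation of \eqref{4.6} is at most $Ch$, that is,
$$\int_h^T|H(y)-H(y-h)|dy\le Ch\qquad(0<h<T).$$
Thus $H$ coincides almost everywhere with a function of bounded variation.

As $x\to0$, we have $\|S_x-2I\|\to0$ and $\Phi_1(x)\to I_p$. Hence $H(0+)=\lim M(x)/x=\frac12(I_{2p}+J)$, so $\wh H(0+)=I_{2p}$. By Proposition~\ref{PnA}, $H$ is generated by a measure potential.
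\end{proof}

\section{Reformulations and a counterexample}
\subsection{Kernels without singular continuous part}
\begin{Pn}\label{PnRef}
Let $(a)$ hold and let $\kappa$ have no singular continuous part. Then $(b)$ holds if and only if $\tau$ is $PW_\ell$-sampling.
\end{Pn}
\begin{proof}
We have seen that $(b)$ implies sampling. Conversely, let $\tau$ be sampling. In $L^\infty_p(0,x)$, the operator $D_x$ is invertible by Lemma~\ref{LaD}, and $L_x$ is compact because its kernel is summable. The operator $S_x$ is injective there, since $L^\infty\subset L^2$. So $S_x$ is invertible in $L^\infty$, and by duality in $L^1$.
\end{proof}

In particular, the spectral functions of discrete potentials, whose atoms may be dense, are exactly the sampling functions which satisfy $(a)$ with a discrete $\kappa$. For $q=2$ the next corollary is the characterisation in \cite{Sa}. For $q<\infty$ it is closely related to the accelerant theorem of \cite{Pu}.

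\begin{Cy}\label{CyLq}
Let $1\le q\le\infty$. A function $\tau$ is a spectral function of a system \eqref{1.1} with $v\in L^q(0,\ell)$ if and only if $(a)$ holds, $k\in L^q(0,T)$, and $\Ker S=0$ in $L^2$. For potentials in $L^q_{\rm loc}[0,\infty)$, the first two conditions for all $T$ are necessary and sufficient.
\end{Cy}
\begin{proof}
Here $S\ge0$ and $S-2I$ is compact, so $\Ker S=0$ is equivalent to sampling. Apply Theorem~\ref{TmMain} and Proposition~\ref{PnRef}. On the semiaxis, suppose that $S_Tf=0$ and $f\ne0$. Then $\|\wh f\|_\tau=0$, so the translates $f(\cdot-h)$, $0<h<1$, belong to $\Ker S_{T+1}$. They are linearly independent, which contradicts the compactness of $S_{T+1}-2I$.
\end{proof}

\subsection{The Wiener--Pitt phenomenon}
In general, $(b)$ cannot be replaced by sampling. The reason is the one found by Wiener and Pitt \cite{WP} for convolutions on the whole line. The proof below uses the idea of \v Sre\u\i der's generalised characters \cite{Sr}.

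\begin{Tm}\label{TmEx}
Let $p=1$, $c>1$ and
$$d\tau(t)=\frac{1+c\,w(t)}{\pi}\,dt,\qquad w(t)=\prod_{n\ge1}\cos^2\big(2^{-n^2}t\big).$$
Then $\tau$ is $PW_\ell$-sampling and satisfies $(a)$ for every $\ell$. For all sufficiently large $\ell$, it is not a spectral function of any Dirac system with a measure potential on $(0,\ell)$.
\end{Tm}
\begin{proof}
Since $0\le w\le1$, the function $\tau$ is sampling. Let $\xi_n$ be independent random variables, each a sum of two independent random signs. Let $\sigma$ be the distribution of $\xi=\sum2^{-n^2}\xi_n$. It is symmetric, $|\xi|<2$, and the Fourier transform of $d\tau$ is $2(\delta_0+c\sigma)$. Put
$$t_n=\frac\pi4\,2^{n^2},\quad e_N(x)=\frac1N\sum_{n=1}^N\E^{\I t_nx},\quad F_m=\{x:\lim_Ne_N(x)=2^{-m}\}\quad(m\in\BZ).$$
The Borel sets $F_m$ are disjoint and symmetric, $F_{-1}=\emptyset$ and $0\in F_0$. They are Lebesgue null, since $e_N\to0$ in $L^2_{\rm loc}$.

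We have $\E^{\I t_n\xi}=\E^{\I\pi\xi_n/4}+o(1)$, and $\E^{\I\pi\xi_n/4}$ has mean $1/2$. By the strong law of large numbers, for each fixed $x$ we have $e_N(x+\xi)-\frac12e_N(x)\to0$ almost surely. Hence, for every finite measure $\mu$,
\begin{equation}\label{5.1}
\one_{F_{m+1}}(\sigma*\mu)=\sigma*(\one_{F_m}\mu).
\end{equation}
In particular, $\sigma$ is carried by $F_1$. So $\sigma\{0\}=0$ and $(a)$ holds.

Choose $\alpha\in(0,\pi/2)$ with $cw(\alpha)>1$, and put $\ell_0=\pi/(2\alpha)>1$. Let $\ell>\ell_0$, choose $r\in(\ell_0,\ell)$ outside $\bigcup F_m$, and put $\cli=(-r,r)$. Suppose that $S_{2r}$ is invertible in $L^1$. Solve $f+c\sigma*f=g$ in $L^1(\cli)$ for an approximate identity $g$ at zero. A weak-$*$ limit point of the solutions is a finite measure $\mu$ on $[-r,r]$ with $\mu+c\sigma*\mu=\delta_0$ on $\cli$. The measures $\mu_m=\one_{F_m}\mu$ are carried by $\cli$, and \eqref{5.1} gives
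$$\mu_0=\delta_0,\qquad\mu_{m+1}=-c\,\one_\cli(\sigma*\mu_m).$$
Thus $(-1)^m\mu_m\ge0$. Let $\psi(x)=\cos(\alpha x)\one_{(-\ell_0,\ell_0)}(x)$. Since $\psi(x)\ge\cos\alpha x$ for $|x|\le\ell_0+2$, we have $\sigma*\psi\ge w(\alpha)\psi$. Therefore
$$|\mu|(\BR)\ge(-1)^m\int\psi\,d\mu_m\ge\big(cw(\alpha)\big)^m\to\infty,$$
a contradiction. So $(b)$ fails, and Theorem~\ref{TmMain} applies.
\end{proof}

This $\tau$ is still covered by Theorem~\ref{TmInv}. Its Hamiltonian is of Dirac type and satisfies \eqref{3.1}, but it has unbounded variation.

{\bf Open Problem.} Theorem~\ref{TmSemi} concerns the semiaxis and is stated in terms of solutions. We have not obtained a description of the Hamiltonians in Theorem~\ref{TmInv} in terms of their entries. For $p=1$ this problem was posed in \cite{BR}, where an example shows that \eqref{3.1} is not sufficient.

\appendix
\section{Recovery of $v$ from $H$}
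For $p=1$, the correspondence below is stated in \cite{Ze}. Functions of bounded variation are taken right-continuous, and $G_-(x)=G(x-)$.

\begin{Pn}\label{PnA}
The map $v\mapsto H$ is a bijection from the finite $p\times p$ measures on $(0,\ell)$ onto the Hamiltonians of Dirac type which have bounded variation and satisfy $\wh H(0+)=I_{2p}$. To invert it, put $G=\Theta^*\wh H\Theta$ and solve
\begin{equation}\label{A1}
du=u_-\,dN,\quad u(0)=I_{2p},\quad dN=\tfrac12G^{-1}(dG)_c+\sum_x\big((G_-^{-1}G)^{1/2}-I\big)\delta_x,
\end{equation}
where the square root has positive spectrum. Then $X=\I jV$ is given by
\begin{equation}\label{A2}
X_c=(du)_c\,u^{-1},\qquad X\{x\}=\log\big(u(x)u(x-)^{-1}\big).
\end{equation}
\end{Pn}
\begin{proof}
Let $X$ be any finite Hermitian measure, let $u$ solve \eqref{2.3} at $z=0$, and put $G=u^*u$. Then $G$ has bounded variation, $G(0+)=I_{2p}$, and
$$(dG)_c=2u^*X_cu,\qquad G_-^{-1}G=u_-^{-1}\E^{2X\{x\}}u_-.$$
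So $u$ satisfies \eqref{A1}, and $G$ determines $X$. For $X=\I jV$ we have $G=\Theta^*\wh H\Theta$. This proves injectivity and the formulas.

Conversely, let $H$ be as in the statement. Then $G^{-1}=jGj$ is bounded, so $N$ is a finite measure. Let $u$ solve \eqref{A1}, and put $R=(G_-^{-1}G)^{1/2}$. We have $G_-R>0$ and $R^*G_-R=G$. Hence both $G$ and $u^*u$ solve the linear Stieltjes equation
$$(dF)_c=(dN_c)^*F+F\,dN_c,\qquad F=R^*F_-R,\qquad F(0)=I_{2p},$$
and so $u^*u=G$. It follows that $(du)_cu^{-1}=\frac12(u^{-1})^*(dG)_cu^{-1}$ is Hermitian and that $uu_-^{-1}=(u_-^{-1})^*G_-Ru_-^{-1}>0$. Thus \eqref{A2} defines a finite Hermitian measure $X$ which generates $u$. The measure $-jXj$ generates $\wt u=j(u^{-1})^*j$, and $\wt u^*\wt u=jG^{-1}j=G$. By the first part of the proof, $X=-jXj$. So $X$ is off-diagonal, that is, $X=\I jV$ for some $v$.
\end{proof}

\end{document}
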